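\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\B}{\mathring{B}^0_{\infty,1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}
\title[Damped 2D Boussinesq equations]
{Global solutions and small-data blow-up for the damped
two-dimensional Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Boussinesq equations with damping terms $\nu u$ and
$\lambda\theta$, for finite-energy data with gradients in $\B$. Adhikari, Cao,
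Wu and Xu proved that small data give global solutions when $\nu,\lambda>0$,
and asked whether one of the two terms can be dropped. We prove global
existence under a weaker, scale-invariant condition. For $\lambda\le\nu$ the
size $\nu\lambda$ that it allows for the temperature gradient is optimal up to
an absolute constant. We also answer the question: if either $\nu=0$ or
$\lambda=0$, then arbitrarily small data can blow up in finite time.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the size of the data for which the damped 2D
Boussinesq equations
\begin{equation}\label{db}
\begin{cases}
\p_t u+u\cdot\na u+\nu u=-\na p+\theta\e_2,\qquad x\in\mathbb R^2,\ t>0,\\
\p_t\theta+u\cdot\na\theta+\lambda\theta=0,\\
\na\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0)
\end{cases}
\end{equation}
have global solutions. The unknowns are the velocity $u$, the pressure $p$ and
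the temperature $\theta$. The constants $\nu,\lambda\ge0$ measure friction and
cooling, and $\e_2=(0,1)$. We write $U=(u,\theta)$. A \emph{datum} is a pair
$U_0\in L^2$ with $\na\cdot u_0=0$ and $\na U_0\in\B$, and a solution on
$[0,T]$ is required to satisfy
\begin{equation}\label{class}
U\in C([0,T];L^2),\qquad \na U\in L^\infty(0,T;\B).
\end{equation}
Each datum has a unique maximal solution. If its lifespan $T^*$ is finite,
then $\int_0^{T^*}\|\na U\|_{L^\infty}\,dt=\infty$ (Proposition \ref{local}).

\vskip .1in
The Boussinesq equations describe flows driven by buoyancy, and they share the
stretching mechanism of the 3D Euler equations. Without damping, singularities
are known to form from $C^{1,\alpha}$ data in the plane \cite{EP} and from
smooth data in the presence of a boundary \cite{CH}. For $\nu,\lambda>0$,
Adhikari, Cao, Wu and Xu \cite{ACWX} proved that $T^*=\infty$ if
\begin{equation}\label{old}
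\|\na u_0\|_{\B}<c\min\{\nu,\lambda\},\qquad
\|\na\theta_0\|_{\B}<c\,\nu\|\na u_0\|_{\B}.
\end{equation}
Wu, Xu and Ye \cite{WXY} treated small data in $n$ dimensions. Wan \cite{W1}
showed, by splitting off the damped Euler equations, that the velocity may be
large when the temperature is correspondingly small. Li, Wu and Zhu \cite{LWZ}
found large global solutions with special frequency support. For $\lambda=0$,
global solutions exist near a stable linear stratification \cite{W2}, which is
not a small datum. The authors of \cite{ACWX} asked whether their theorem
survives the removal of one damping term. To our knowledge this has remained
open, and no smallness condition for \eqref{db} has been shown to be optimal.

\vskip .1in
If $(u,\theta)$ solves \eqref{db}, then
\begin{equation}\label{scale}
\big(\sigma u(x,\sigma t),\ \sigma^2\theta(x,\sigma t)\big)
\quad\text{solves \eqref{db} with parameters }(\sigma\nu,\sigma\lambda).
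\end{equation}
The dilations $U\mapsto2^{-k}U(2^kx,t)$ preserve both \eqref{db} and
$\|\na U\|_{\B}$, so the size of the $L^2$ norm plays no role. Our condition
for global existence is invariant under both operations.

\begin{thm}\label{main1}
There is an absolute constant $C_0$ with the following property. If
$\nu,\lambda>0$ and the datum satisfies
\begin{equation}\label{new}
\|\na\theta_0\|_{\B}\le\frac{\nu\lambda}{C_0}\log\Big(2+\frac\lambda\nu\Big)
\exp\Big[-\Big(e^{C_0\|\na u_0\|_{\B}/\nu}-\frac\lambda\nu\Big)_+\Big],
\end{equation}
then $T^*=\infty$, $U\in L^\infty(0,\infty;L^2)$, and
$$
\|\na\theta(t)\|_{\B}=O(e^{-\lambda t}),\qquad
\|\na u(t)\|_{\B}=O\big((1+t)e^{-\min\{\nu,\lambda\}t}\big).
$$
\end{thm}

In particular, it is enough that
\begin{equation}\label{simple}
\|\na u_0\|_{\B}\le c\,\nu\log(2+\lambda/\nu),\qquad
\|\na\theta_0\|_{\B}\le c\,\nu\lambda\log(2+\lambda/\nu).
\end{equation}
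Up to the value of $c$, this contains \eqref{old}. It enlarges the velocity
threshold by an unbounded factor as $\lambda/\nu\to0$, and both thresholds by
unbounded factors as $\lambda/\nu\to\infty$. That the velocity may be large is
Wan's observation; the point of \eqref{new} is its explicit form at critical
regularity. The next two theorems, which take up most of the paper, show how
far such a result can go.

\begin{thm}\label{main2}
There is an absolute constant $C_1$ with the following property. Let
$\nu,\lambda\ge0$ and $T>0$, with $\lambda T\le1$. Then there is
$\theta_0\in C^1_c(\mathbb R^2)$ with
$$
\|\na\theta_0\|_{\B}\le C_1\frac{1+\nu T}{T^2}
$$
such that the solution with datum $(0,\theta_0)$ has $T^*\le T$.
\end{thm}

\begin{thm}\label{main3}
Let $\nu=0$, $\lambda>0$ and $\varepsilon>0$. There is a datum with
$\|\na U_0\|_{\B}<\varepsilon$ and $T^*<\infty$.
\end{thm}

For $0<\lambda\le\nu$, Theorem \ref{main2} with $T=1/\lambda$ gives blow-up
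from rest with $\|\na\theta_0\|_{\B}\le2C_1\nu\lambda$. The temperature
threshold in \eqref{simple} is therefore optimal in this whole range. For
$\lambda=0$ we may take $T$ arbitrarily large. Together, the three theorems
show that \emph{all sufficiently small data give global solutions if and only
if $\nu\lambda>0$}. We do not determine the optimal threshold when
$\lambda\gg\nu>0$, nor its optimal dependence on a large velocity. Our singular
data belong to the class of \cite{ACWX}; we do not claim that they are smooth.

\vskip .1in
Theorem \ref{main1} rests on Vishik's transport estimate \cite{V}, and is a
damped counterpart of Danchin's lifespan bound \cite{Dan}. The singularities
are built from successively finer layers, following C\'ordoba and
Mart\'inez-Zoroa \cite{CM}. Such layers were used for the forced Boussinesq
equations in \cite{CLM,AB}, and the idea of letting the vorticity of a layer
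swing back before the next layer grows comes from those works. Unforced
constructions are known for the 3D Euler equations \cite{OAI} and for the
porous media equation \cite{Z,Dai}. The closest to ours is that of Zheng
\cite{Z}. There a nearly vertical layer amplifies the next one, and an upper
bound on the pressure Hessian controls the earlier history; our identity
\eqref{zeq} is a second-order analogue of the ray identity of \cite{Z}. What we
add is an iteration whose constants do not depend on $\nu$. This is essential,
because \eqref{scale} turns small data into strong damping.

Theorem \ref{main3} requires in addition Euler flows whose data are bounded in
$\B$ and whose average stretching rate is arbitrarily large. In the double
exponential examples without boundary \cite{Den,CZ}, the data are not bounded
in this norm. We obtain such flows in Proposition \ref{strain}, by feeding a
long strip of vorticity into the hyperbolic flow of Kiselev and \v Sver\'ak
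\cite{KS}.

\vskip .1in
Sections 2, 3 and 4 prove the three theorems in order. Appendix \ref{Besov}
collects the facts about Besov spaces that we use.

\section{Proof of Theorem \ref{main1}}

We begin with the local theory, in a form that will also serve later. A
\emph{weight} is a nondecreasing sequence $w_j\ge1$, $j\in\mathbb Z$, with
$w_{j+1}\le\sqrt2\,w_j$. Set
$$
\|f\|_w=\sum_jw_j2^j\|\Delta_jf\|_{L^\infty},\qquad
V(t)=\int_0^t\|\na u\|_{\B}\,dt'.
$$
For $w\equiv1$, the norm $\|f\|_w$ is equivalent to $\|\na f\|_{\B}$.
\emph{Smooth} means belonging to every $H^k$, continuously in time. The Leray
projection is denoted by $\mathbb P$, and $\mathbb Q=I-\mathbb P$.

\begin{prop}\label{local}
Let $\nu,\lambda\ge0$. Every datum has a unique maximal solution, which is
smooth if the datum is. For every weight $w$,
\begin{align}
\|U(t)\|_w&\le\|U_0\|_w\exp\Big(C\int_0^t(1+\|\na U\|_{L^\infty})\,dt'\Big),
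\label{west}\\
\|\na\theta(t)\|_{\B}&\le C\|\na\theta_0\|_{\B}\,e^{C_2V(t)-\lambda t},
\label{thest}
\end{align}
with absolute constants. If $T^*<\infty$, then
$\int_0^{T^*}\|\na U\|_{L^\infty}\,dt=\infty$.
\end{prop}

\begin{proof}
A solution in the class \eqref{class} satisfies
\begin{align*}
(\p_t+u\cdot\na+\nu)\Delta_ju&=-[\Delta_j\mathbb P,u\cdot\na]u
+\Delta_j\mathbb P(\theta\e_2),\\
(\p_t+u\cdot\na+\lambda)\Delta_j\theta&=-[\Delta_j,u\cdot\na]\theta .
\end{align*}
Integrate along trajectories, apply \eqref{comm}, and sum against
$2^j\min\{w_j,M\}$. Gronwall's inequality and the limit $M\to\infty$ give
\eqref{west}. The second equation alone, with $w\equiv1$, gives \eqref{thest}.

Suppose that $\bar U$ lies in the class \eqref{class} and solves \eqref{db}
with an added force $R$. Since
$\mathbb Q(u\cdot\na(u-\bar u))=\mathbb Q((u-\bar u)\cdot\na u)$ and
$\mathbb Q$ is bounded on $L^r$, the transport equation for $U-\bar U$ gives,
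for $r=2$ and $r=4$,
\begin{equation}\label{diff}
\|(U-\bar U)(t)\|_{L^r}\le
\Big(\|(U-\bar U)(0)\|_{L^r}+C\int_0^t\|R\|_{L^r}\Big)
e^{C\int_0^t(1+\|\na U\|_{L^\infty}+\|\na\bar U\|_{L^\infty})}.
\end{equation}
This proves uniqueness. Smooth data have local smooth solutions, which continue
as long as $\int\|\na U\|_{L^\infty}\,dt$ is finite (see \cite{ChN}; the
damping terms have a good sign in the energy estimates). For a general datum,
the solutions with mollified data exist on a common interval by \eqref{west},
and converge in $C_tL^2$ by \eqref{diff}. The limit satisfies \eqref{class} by
Fatou's lemma. The length of the interval depends only on $\|\na U_0\|_{\B}$,
so \eqref{west} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $a_0=\|\na u_0\|_{\B}$ and $b_0=\|\na\theta_0\|_{\B}$. The vorticity
satisfies $(\p_t+u\cdot\na+\nu)\om=\p_1\theta$. Applying \eqref{vishik} to
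$e^{\nu t}\om$ and using \eqref{thest}, we get
\begin{equation}\label{Veq}
\frac{V'(t)}{1+V(t)}\le C\Big(a_0e^{-\nu t}
+b_0\int_0^te^{-\nu(t-r)}e^{C_2V(r)-\lambda r}\,dr\Big).
\end{equation}
Let $M=1+(e^{C_0a_0/\nu}-\lambda/\nu)_+$ and $L=\log(1+M+\lambda/\nu)$. Then
$a_0\le\nu L/C_0$, and \eqref{new} gives $b_0e^M/\lambda\le e\nu L/C_0$.

Suppose that $C_2V(t)\le M+\lambda t/2$ on an interval starting at $0$. On that
interval, integration of \eqref{Veq} gives
$$
\log(1+V(t))\le C\Big(a_0+\frac{2b_0e^M}{\lambda}\Big)\min\{t,1/\nu\}
\le\epsilon L\min\{\nu t,1\},\qquad\epsilon=\frac{7C}{C_0}.
$$
Choose $C_0$ so that $\epsilon\le\min\{1,1/(4C_2)\}$. Since
$e^{rL}-1\le r(e^L-1)$ for $0\le r\le1$,
$$
V(t)\le\epsilon\,(M+\lambda/\nu)\min\{\nu t,1\}.
$$
In particular $C_2V(t)\le(M+\lambda t)/4$. By continuity these bounds hold on
$[0,T^*)$, so $V$ is bounded. Now \eqref{thest} and \eqref{Veq} give the decay
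rates, and hence $T^*=\infty$. The $L^2$ bound follows from the energy
inequality.
\end{proof}

\begin{rem}
If $u_0=0$, then \eqref{Veq} gives $V'\le Cb_0\min\{t,1/\nu\}$ as long as
$V\le1$. Hence $b_0\le c(1+\nu T)/T^2$ implies $T^*>T$. The size of the datum
in Theorem \ref{main2} is therefore optimal for every $\nu$, $\lambda$ and $T$
allowed there.
\end{rem}

\section{Proof of Theorem \ref{main2}}

We first show that a localized plane wave of any amplitude can be added to a
smooth solution. This reduces the problem to ordinary differential equations
for the gradients at the origin. The main part of the proof is Proposition
\ref{step}, which shows that a certain configuration of these gradients
reproduces itself.

\begin{lemma}\label{stab}
Let $\bar U^n$ lie in the class \eqref{class} and solve \eqref{db} with added
forces $R^n$ and pressures $\bar p^n$, where $R^n,\na\bar p^n\in L^2$. Let
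$U^n_0$ be smooth data. Suppose that there are weights $w^n$ and integers $J_n$
such that $w^n_{J_n}\to\infty$, the norms $\|U_0^n\|_{w^n}$ and
$\sup_t\|\bar U^n\|_{w^n}$ are bounded, and
$$
2^{3J_n/2}\Big(\|U^n_0-\bar U^n(0)\|_{L^4}+\sup_t\|R^n\|_{L^4}\Big)\to0 .
$$
Then for large $n$ the solution $U^n$ with datum $U^n_0$ exists on $[0,T]$, and
$\na(U^n-\bar U^n)\to0$ in $L^\infty(0,T;\B)$. If $\na R^n\to0$ in this space,
then so does $\na^2(p^n-\bar p^n)$.
\end{lemma}

\begin{proof}
Let $M=\sup_{n,t}\|\na\bar U^n\|_{L^\infty}$. As long as
$\|\na U^n\|_{L^\infty}\le M+1$, the estimates \eqref{west} and \eqref{diff}
hold uniformly in $n$. By Bernstein's inequality,
$$
\|\na(U^n-\bar U^n)\|_{\B}\le C2^{3J_n/2}\|U^n-\bar U^n\|_{L^4}
+\frac{C}{w^n_{J_n}}\|U^n-\bar U^n\|_{w^n}\to0 .
$$
A continuity argument gives the first assertion. For the second, we have
$\na p=\mathbb Q(\theta\e_2-u\cdot\na u)$. For divergence-free $v$ we have
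$\Delta_j\mathbb Q(u\cdot\na v)=[\Delta_j\mathbb Q,u\cdot\na]v$, so
\eqref{comm} gives
$\|\na\mathbb Q(u\cdot\na v)\|_{\B}\le C\|\na u\|_{\B}\|\na v\|_{\B}$. Apply
this bilinear bound to the difference of the pressures.
\end{proof}

We write $x^\perp=Jx=(-x_2,x_1)$ and $(x\otimes y)_{ij}=x_iy_j$. A \emph{jet}
is a pair $(A,G)\in C^1([0,T])$, consisting of a trace-free matrix and a
vector, such that
$$
\dot G+\lambda G=-A^TG\qquad\text{and}\qquad
H:=\e_2\otimes G-\dot A-A^2-\nu A\ \text{ is symmetric}.
$$
Jets converge if $A$, $G$ and $H$ converge uniformly. A smooth solution that is
odd, meaning $U(-x,t)=-U(x,t)$, has the jet $A_{ij}=\p_ju_i(0,t)$,
$G=\na\theta(0,t)$, and then $H=\na^2p(0,t)$. Oddness is preserved by
\eqref{db}.

A \emph{covector} is a nonzero solution of $\dot\xi=-A^T\xi$. It satisfies
$\dot\xi^\perp=A\xi^\perp$, so $\xi^\perp\cdot\eta$ is constant for any two
covectors. We write $n=\xi/|\xi|=(-\sin\varphi,\cos\varphi)$ and
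$\kappa=-\xi^\perp\cdot G$. Then $\dot\varphi=-n\cdot An^\perp$, and
$e^{\lambda t}\kappa$ is constant. A \emph{wave} is a covector together with a
solution $(a,b)$ of the linear system
\begin{equation}\label{wave}
\dot a+\lambda a=\kappa b/|\xi|^2,\qquad\dot b+\nu b=\xi_1a .
\end{equation}
These are the classical equations for a plane wave on an affine flow (compare
\cite{CC}). Put $\mathbf b=b\xi^\perp/|\xi|^2$ and $h=a\xi_2+2b\dot\varphi$.
Taking scalar products with $\xi$ and $\xi^\perp$, we find
\begin{equation}\label{wavevec}
\dot{\mathbf b}+A\mathbf b+\nu\mathbf b+h\xi/|\xi|^2=a\e_2,\qquad
\dot a+\lambda a+\mathbf b\cdot G=0 .
\end{equation}
It follows that \emph{adding the wave} produces a new jet,
\begin{equation}\label{plus}
A^+=A+b\,n^\perp\otimes n,\qquad G^+=G+a\xi,\qquad H^+=H+h\,n\otimes n .
\end{equation}

We shall need the following identity for $z=e^{\lambda t}a|\xi|$:
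\begin{equation}\label{zeq}
\ddot z+\nu\dot z=(\dot\varphi^2-n^\perp\cdot Hn^\perp)\,z .
\end{equation}
To prove it, put $r=|\xi|$. By \eqref{wave},
$(\p_t+\nu)(r\dot z-z\dot r)=\kappa\xi_1z/r$. On the other hand,
$\ddot\xi^\perp+\nu\dot\xi^\perp=-H\xi^\perp-\kappa\e_2$, and the component of
this equation along $n^\perp$ is
$\ddot r+\nu\dot r=(\dot\varphi^2-n^\perp\cdot Hn^\perp)r-\kappa\xi_1/r$. These
two relations give \eqref{zeq}.

From now on $\chi$ is a fixed radial bump function, supported in the unit disk
and equal to $1$ near the origin.

\begin{lemma}\label{add}
Let $U$ be an odd smooth solution on $[0,T]$, and let $(\xi,a,b)$ be a wave for
its jet. There are odd smooth solutions $U^N$ on $[0,T]$ whose jets converge to
\eqref{plus} and which satisfy
$$
\|\na(U_0^N-U_0)\|_{\B}\le C\big(|a\xi|(0)+|b(0)|\big),\qquad
\|U^N_0-U_0\|_{L^2}\to0,
$$
with $C$ absolute. The difference $U^N_0-U_0$ is supported in the unit disk,
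and $u_0^N=u_0$ if $b(0)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal X(x,t)$ be the inverse of the flow map of $u$. The functions
$\Phi=\xi(0)\cdot\mathcal X$ and $\chi_N=\chi(N^{1/2}\mathcal X)$ are
transported by $u$, and $\na\Phi(0,t)=\xi(t)$. Set
$$
v=-\frac{b\,\na^\perp(\chi_N\cos N\Phi)}{N^2|\xi|^2},\qquad
\vartheta=\frac{a\chi_N\sin N\Phi}{N},\qquad
\Pi=-\frac{h\chi_N\cos N\Phi}{N^2|\xi|^2},
$$
and $\bar U^N=U+(v,\vartheta)$, $\bar p^N=p+\Pi$. Call $f$ \emph{negligible} if
it is supported in $|x|\le CN^{-1/2}$ and $|\na^kf|\le C_kN^{k-3/2}$ for all
$k\ge0$. Here the constants may depend on $U$ and on the wave.

The part of $v$ in which the derivative falls on $\chi_N$ is negligible, and so
is the corresponding part of $\na\Pi$. The material derivative of that part of
$v$ is also negligible, because
$(\p_t+u\cdot\na)\na^\perp f=(\na u)\na^\perp f$ for transported $f$. Since
$\na^\perp\Phi\cdot\na\Phi=0$, the function $v\cdot\na\Phi$ is negligible, and
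hence so are $v\cdot\na v$ and $v\cdot\na\vartheta$. Every remaining term of
the residual carries the factor $N^{-1}\chi_N\sin N\Phi$. Replacing $\na\Phi$,
$\na u$ and $\na\theta$ in these terms by their values at $x=0$ causes a
negligible error, and the terms then cancel by \eqref{wavevec}.

The residual $R^N$ is therefore negligible. Thus $\|R^N\|_{L^4}\le CN^{-7/4}$
and, by \eqref{interp}, $\|\na R^N\|_{\B}\le CN^{-1/2}$. Also
$2^j\|\Delta_j(v,\vartheta)\|_{L^\infty}\le C\min\{2^j/N,N/2^j\}$. Lemma
\ref{stab} applies with $U_0^N=\bar U^N(0)$, $w_j^N=\max\{1,2^j/N\}^{1/2}$ and
$2^{J_N}\approx N^{9/8}$. At the origin, $\na v$, $\na\vartheta$ and $\na^2\Pi$
equal the increments in \eqref{plus}, so the jets converge. Finally
$\mathcal X(x,0)=x$, and for large $N$ the bound on the data follows from
\eqref{interp}.
\end{proof}

We now describe the configuration to be reproduced. Fix $K=10^7$, and let
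$\delta>0$ be a small absolute constant, chosen below. Given $t_0\ge0$ and
$\ell,s>0$, the \emph{window} is the interval $[t_0,t_0+4\ell]$. We put
$$
\tau=\frac{t-t_0}\ell,\quad\mu=\nu\ell,\quad g=\frac{K(1+\mu)}{(s\ell)^2},\quad
S=s^{-1/4},\quad k(\tau)=(1+\mu)\int_0^\tau e^{-\mu r}\,dr .
$$
Then $k(\tau)\le(1+\mu)\min\{\tau,1/\mu\}\le1+\tau$, and $k(\tau)\ge\tau$ for
$\tau\le1$.

\begin{define}\label{adm}
A jet is \emph{admissible} with parameters $(t_0,\ell,s)$ if $t_0+4\ell\le T$
and the following two groups of conditions hold.

First, there are a covector $\eta$ with $|\eta(t_0)|=1$ and direction
$m=(-\sin\phi,\cos\phi)$, and a continuous function $B$, such that on the
window:
\begin{enumerate}
\item[(W1)] $\lambda\ell<\delta$ and $|G(t_0)+g\eta(t_0)|<\delta g$;
\item[(W2)] $E=A-B\,m^\perp\otimes m$ satisfies $\ell|E|<\delta$ and
$\ell E_{21}>-\delta s$;
\item[(W3)] $-\delta s<\phi<s$, \ $0\le s\ell B\le2Kk(\tau)$, and
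$B(t')\le2B(t)$ for $t'\le t$;
\item[(W4)] $\phi>s/100$ and $s\ell B\ge K/400$ for $\tau\ge1$.
\end{enumerate}

Second, there are $T_1\in[0,t_0]$ and a symmetric matrix $D\in C^1([T_1,T])$
such that:
\begin{enumerate}
\item[(H1)] $H+\dot D+D^2+\nu D<-s(1+\nu)I$ on $[T_1,t_0+4\ell]$, and
$\frac12(A+A^T)>D$ at $T_1$;
\item[(H2)] $g<(1+\nu)e^S$, and $|A|<e^S$, $\ell|D|<1$ on $[T_1,t_0+4\ell]$;
\item[(H3)] $(1+\lambda)T+\int_{T_1}^T|D|\,dt
+\int_0^{T_1}(\nu+|A|+|G|)\,dt<S$.
\end{enumerate}
\end{define}

The first group describes an unstable stratification of strength $g$, tilted by
an angle of order $s$, whose shear $B$ vanishes at $t_0$. The second group
controls the history. Admissibility is an open condition: with $B$,
$\eta(t_0)$, $T_1$ and $D$ held fixed, every inequality involving the jet is
strict.

For small $s$, conditions (W3) and (W4) hold whenever, on the window,
\begin{equation}\label{crit}
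\begin{gathered}
B(t_0)=0,\qquad\dot B+\nu B=\Gamma\sin\phi,\qquad0.9g\le\Gamma\le1.1g,\\
\phi\text{ is nondecreasing},\qquad0\le\phi<s,\qquad
\phi(t_0+\ell/2)\ge s/70 .
\end{gathered}
\end{equation}
Indeed, $s\ell B$ then lies between $0.9$ and $1.1$ times
$Ks^{-1}(1+\mu)\int_0^\tau e^{-\mu r}\sin\phi(t-\ell r)\,dr$. This function is
nondecreasing, is at most $Kk(\tau)$, and is at least $Kk(1/2)/80$ for
$\tau\ge1$.

\begin{prop}\label{step}
There are absolute constants $\delta,s_0>0$ and $q<1$ with the following
property. Every admissible jet with $s\le s_0$ has a wave with
$$
|a\xi|(0)+|b(0)|\le s^2(1+\nu),\qquad b(T_1)=0,
$$
such that the jet \eqref{plus} is admissible with the same $T_1$ and $D$. Its
parameters satisfy $\tilde s\le qs$ and $\tilde g\ge g/s^2$.
\end{prop}

\begin{proof}
The proof has five steps. The constants $c$, $C$ and those implied by $O$ and
$\asymp$ depend only on $K$. We choose $\delta$ small, and then $s_0\le\delta$
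small.

\vskip .1in
{\bf Step 1. Choice of the wave}. On the window $\dot\eta=-E^T\eta$. Let
$\zeta$ solve the same equation with $\zeta(t_0)=-\eta(t_0)^\perp$. Then
$\eta^\perp\cdot\zeta=-1$, $\zeta=\e_1+O(\delta)$ and $\eta=\e_2+O(\delta)$.
Hence
$$
\xi=\zeta+P\eta,\qquad P(t)=1+\int_{t_0}^t\frac{B}{|\eta|^2}\,dt',
$$
is a covector, which we extend to $[0,T]$. By (W1)--(W3), on the window,
\begin{equation}\label{xi}
\begin{gathered}
1\le P\le1+3K\tau k(\tau)/s,\qquad|\xi|^2=(1+O(\delta))(1+P^2),\qquad
\xi_2\ge P/2,\\
\xi_1=\zeta_1-P|\eta|\sin\phi\le3/2,\qquad\kappa=(1+O(\delta))g .
\end{gathered}
\end{equation}
Take the solution of \eqref{wave} with $a(T_1)<0$ and $b(T_1)=0$. Its size will
be fixed in Step 4.

\vskip .1in
{\bf Step 2. The wave cannot decay quickly}. Write $d=n^\perp\cdot Dn^\perp$
and $\rho=\dot z/z-d$. At $T_1$ we have $\dot z/z=n^\perp\cdot An^\perp$, so
$\rho(T_1)>0$. As long as $z\ne0$, \eqref{zeq} and (H1) give
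$$
\dot\rho>(\dot\varphi+n\cdot Dn^\perp)^2-\rho\,(\nu+\rho+2d).
$$
Therefore $\rho$ stays positive. It follows that $\dot z/z\ge-|D|$ and $a<0$
throughout $[T_1,t_0+4\ell]$. By (H3),
\begin{equation}\label{mono}
|a\xi|(t')\le e^S|a\xi|(t)\qquad\text{for }T_1\le t'\le t\le t_0+4\ell .
\end{equation}

\vskip .1in
{\bf Step 3. Growth, and return of the vorticity to zero}. Put
$\alpha=e^{\lambda t}a$ and $Y=\ell\kappa b/a$, and regard them as functions of
$\tau$. By \eqref{wave},
\begin{equation}\label{ric}
\frac{\alpha'}\alpha=\frac{Y}{|\xi|^2},\qquad
Y'+\mu Y+\frac{Y^2}{|\xi|^2}=\ell^2\kappa\xi_1
=(1+O(\delta))\frac{K(1+\mu)}{s^2}\,\xi_1 .
\end{equation}
At $t_0$ we have $|\xi|^2=2$, $\ell|A|<\delta$ and $\ell\dot z/z\ge-1$. Hence
$Y(0)\ge-3$.

Define $\Lambda\in[s^{-1},s^{-2}]$ by $\Lambda^2+\mu\Lambda=(1+\mu)/s^2$, and
set $\tau_1=1/\Lambda$, $\tau_2=s^{-1/3}/\Lambda$. Then
$\tau_2k(\tau_2)\le2s^{4/3}$. On $[0,\tau_2]$ we therefore have $P\le2$,
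$1\le|\xi|\le3$ and $\xi_1\ge1/2$. On this interval \eqref{ric} gives
$Y'\ge3\Lambda^2$ whenever $|Y|\le\Lambda$. Thus $Y\ge\Lambda$ on
$[\tau_1,\tau_2]$, and
\begin{equation}\label{gain}
|\alpha(\tau_1)|\le C\exp(-s^{-1/3}/9)\,|\alpha(\tau_2)| .
\end{equation}

The function $2K(1+\tau)/s^2+9/\min\{\tau,\tau_1\}$ is a supersolution of the
equation for $Y$ on $(0,4]$. Consequently
\begin{equation}\label{Yup}
s^2Y\le11K\qquad\text{on }[\tau_1,4].
\end{equation}
On $[2,3]$, (W4) gives $P\ge K/(500s)$ and then $\xi_1\le-100$. By \eqref{ric},
$s^2Y(3)\le11K-50Kk(1)<0$. Let $\tau_*\in(\tau_2,3)$ be the first zero of $Y$
after $\tau_1$, and put $t_1=t_0+\ell\tau_1$, $t_*=t_0+\ell\tau_*$. Then
$|\alpha|$ increases on $[\tau_1,\tau_*]$. Since $Y'(\tau_*)\le0$,
$$
b(t_*)=0,\qquad\xi_1(t_*)\le0 .
$$

\vskip .1in
{\bf Step 4. The next window}. The inequality $\xi_1(t_*)\le0$ gives
$\varphi(t_*)\ge0$ and $P(t_*)\ge1/(2s)$. By (W3), it follows that on
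$[t_*,t_0+4\ell]$,
$$
P\asymp|\xi|\asymp\ell B\asymp\frac1s,\qquad|\varphi|\le Cs,\qquad
\sin(\phi-\varphi)=\frac1{|\xi||\eta|}\asymp s .
$$
On the whole window we have
\begin{equation}\label{angle}
\dot\varphi=B\sin^2(\phi-\varphi)-n\cdot En^\perp,\qquad
-n\cdot En^\perp=E_{21}+O(|\varphi||E|).
\end{equation}
For small $\delta$ we conclude that on $[t_*,t_0+4\ell]$,
\begin{equation}\label{after}
\ell\dot\varphi\ge cs,\quad0\le\varphi\le\phi-cs\le(1-c)s,\quad
A_{21}=B\sin^2\phi+E_{21}>0,\quad\ell|A|\le C/s .
\end{equation}

Let $r_j=8^{-j}s^2\ell$ and $f_j=\varphi(t_*+r_j)$ for $j\ge0$. Then
$cs^38^{-j}\le f_j\le s$. Hence there is a first $j$ with $f_{j+1}\ge f_j/64$.
For this $j$ we have $f_j\le64^{-j}s$, and so $8^j\le Cs^{-2}$. Define
$$
\tilde t_0=t_*,\qquad\tilde\ell=r_j/4,\qquad\tilde s=(1+s)f_j .
$$
The new window lies inside the old one. With an absolute $q<1$,
\begin{equation}\label{par}
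cs^4\ell\le\tilde\ell\le s^2\ell/4,\qquad cs^5\le\tilde s\le qs,\qquad
s^{-2}g\le\tilde g\le s^{-17}g .
\end{equation}
Normalize the wave by $|a\xi|(t_*)=\tilde g$. Take
$\tilde\eta=\xi/|\xi(t_*)|$, which is also a covector for $A^+$, and
$\tilde B=b$. Then $\tilde\phi=\varphi$ and $\tilde E=A$.

The covector $e^{\lambda(t-t_0)}G$ is a combination of $\xi$ and $\eta$ with
constant coefficients of size $O(g)$. Hence $|G(t_*)|\le Cg/s\le Cs\tilde g$,
which gives (W1). Condition (W2) follows from \eqref{after} and \eqref{par}.

The new window has length at most $s^2$ in the variable $\tau$. On it,
\eqref{ric} gives $|s^2Y|\le C+C\int_{\tau_*}^\tau(s^2Y)^2$, and so
$|s^2Y|\le C$. Thus $\alpha'/\alpha=O(1)$. Since also $|\xi|'/|\xi|=O(1/s)$, we
obtain $|a\xi|=(1+O(s))\tilde g$ there. Finally
$\dot b+\nu b=|a\xi|\sin\varphi$ and
$\varphi(t_*+\tilde\ell/2)=f_{j+1}\ge\tilde s/70$. So \eqref{crit} holds for
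the new parameters, and (W3) and (W4) follow.

\vskip .1in
{\bf Step 5. The history of the new jet}. By \eqref{gain}, \eqref{par} and
(H2),
$$
|a\xi|(t_1)\le Cs^{-17}\exp(S-s^{-1/3}/9)(1+\nu).
$$
On $[T_1,t_1]$ we use \eqref{mono}, together with $|b|\le S\sup|a\xi|$ and
$|h|\le|a\xi|+2e^S|b|$. On $[0,T_1]$, \eqref{wave} shows that $|a\xi|+|b|$
changes at a relative rate of at most $1+\nu+\lambda+|A|+|G|$. By (H3) this
costs one more factor $e^S$. Since $S=s^{-1/4}$ is much smaller than
$s^{-1/3}$, we obtain
\begin{equation}\label{tiny}
|a\xi|+|b|\le s^2(1+\nu)\ \text{ on }[0,t_1],\qquad
|h|\le s^2(1+\nu)\ \text{ on }[T_1,t_1].
\end{equation}
This includes the required bound at $t=0$.

For later times, write
$$
h=a\Big(\xi_2+2\,\frac{Y}{\ell^2\kappa}\,\ell\dot\varphi\Big).
$$
On $[t_1,t_*]$ we have $0\le Y/(\ell^2\kappa)\le13$ by \eqref{Yup},
$\ell\dot\varphi\ge-\delta$ by \eqref{angle}, and $\xi_2\ge1/2$. On the new
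window the second term in the bracket is $O(1)$, while $\xi_2\ge c/s$. In both
cases $h<0$. Thus $H^+\le H+s^2(1+\nu)I$ on $[T_1,t_*+4\tilde\ell]$. Since
$s-s^2\ge\tilde s$ and $A^+(T_1)=A(T_1)$, condition (H1) holds for the new jet.

On $[t_1,t_*+4\tilde\ell]$ we have $|a\xi|\le C\tilde g$. With \eqref{tiny} and
$(1+\nu)\min\{T,1/\nu\}\le1+S$, the equation for $b$ gives
$|A^+|\le s^{-18}e^S$ on $[T_1,t_*+4\tilde\ell]$. The same bound holds for
$\tilde g/(1+\nu)$. By \eqref{tiny}, the left side of (H3) increases by at most
$s^2S$. Since $\tilde S\ge q^{-1/4}S$, conditions (H2) and (H3) follow for
small $s_0$.
\end{proof}

\begin{cor}\label{blow}
Suppose that an odd smooth solution $U$ on $[0,T]$ has an admissible jet with
$s\le s_0$. Then there is a datum $U_0'$ with lifespan $T^*\le T$ and
$\|\na(U_0'-U_0)\|_{\B}\le C(1+\nu)$. The difference $U_0'-U_0$ is supported in
the closed unit disk, and $u_0'=u_0$ if $T_1=0$.
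\end{cor}

\begin{proof}
Apply Proposition \ref{step} and Lemma \ref{add} alternately. Since
admissibility is open, we obtain odd smooth solutions $U^n$ on $[0,T]$ with
admissible jets, where $U^0=U$, $s_n\le q^ns$, $g_n\to\infty$, and
$$
\|U^{n+1}_0-U^n_0\|_{L^2}+\|\na(U^{n+1}_0-U^n_0)\|_{\B}\le Cq^{2n}(1+\nu).
$$
Let $U_0'=\lim U_0^n$. The convergence also holds in $L^4$. The tails of the
Besov norms are uniformly small, so there is one weight $w$ with
$w_j\to\infty$ and $\sup_n\|U_0^n\|_w<\infty$.

Suppose that the solution $U'$ with datum $U_0'$ exists on $[0,T]$. By
\eqref{west}, $\sup_t\|U'\|_w<\infty$. Lemma \ref{stab}, with $\bar U^n=U'$ and
$J_n\to\infty$ slowly, shows that $\na\theta^n$ is bounded uniformly in $n$.
This is impossible, since by (W1) $|\na\theta^n|$ exceeds $g_n/2$ somewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Use \eqref{scale} to take $\delta T/4$ as the unit of time. It then suffices to
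assume $\lambda<\delta$ and to find $\theta_0$ with
$\|\na\theta_0\|_{\B}\le C(1+\nu)$ and $T^*\le4$.

We work on $[0,4]$, with $t_0=T_1=0$, $\ell=1$, and $s\le s_0$ a small absolute
constant. Thus $g=K(1+\nu)/s^2$. To the zero solution add the wave with
$$
\xi=\big(-\sin(s/2),\cos(s/2)\big),\qquad a=-ge^{-\lambda t},\qquad b(0)=0 .
$$
The resulting jet satisfies (W1), (W2) and \eqref{crit}, with $\eta=\xi$, $B=b$
and $E=0$. It also has $H\le0$, $A(0)=0$ and $|A|\le10K/s$. The matrix
$D=-(1+t)I/100$ satisfies $\dot D+D^2+\nu D\le-(1+\nu)I/200$. So (H1)--(H3)
hold when $s$ is small.

By Lemma \ref{add} and openness, there is an odd smooth solution with an
admissible jet, with $u_0=0$, $\theta_0\in C_c^\infty$ and
$\|\na\theta_0\|_{\B}\le Cg$. Corollary \ref{blow} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main3}}

In this section $\nu=0$. We construct an Euler flow that stretches the
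temperature gradient faster than the cooling reduces it, and use it to reach an
admissible jet.

A jet is \emph{attainable at cost $M$} if it is a limit of jets of odd smooth
solutions with $\|\na U_0\|_{\B}\le M$. If these solutions have $\theta=0$, we
say that $A$ is \emph{Euler attainable}. For a trace-free matrix $\bar A(t)$,
consider
\begin{equation}\label{aff}
\p_t\om+(\bar Ax+v)\cdot\na\om=0,\qquad v=\na^\perp\Delta^{-1}\om .
\end{equation}
For $\om_0\in C_c^\infty$ this has a global smooth, compactly supported
solution. The classical proof for the Euler equations \cite[Chapter 4]{MB}
applies, since the added field is divergence-free and linear.

\begin{lemma}\label{insert}
Let $\bar A$ be Euler attainable at cost $M$. Let $\om$ solve \eqref{aff}, where
$\om_0\in C_c^\infty$ has mean zero and $\om_0(-x)=\om_0(x)$. Then
$\bar A+\na v(0,\cdot)$ is Euler attainable at cost $M+C\|\om_0\|_{\B}$.
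\end{lemma}

\begin{proof}
Let $u^n$ be Euler solutions whose jets converge to $\bar A$. Replace $u^n$ by
$L_nu^n(x/L_n,t)$, where $L_n$ is a large power of $2$. This changes neither
the jet nor the cost. We may thus assume that $\na u^n\to\bar A$ locally
uniformly, that $\na^2u^n$ and $\na^3u^n$ tend to zero uniformly, and that
$\|u^n(t)\|_w\le C\|\na u^n(t)\|_{\B}+1$ for $w_j=\max\{1,2^{j/2}\}$. By
\eqref{Veq} with $b_0=0$, the norms $\|\na u^n(t)\|_{\B}$ are bounded in terms
of $M$ and $T$.

Equation \eqref{aff} says that $\p_tv+(\bar Ax+v)\cdot\na v+\bar Av$ is a
gradient. Hence $u^n+v$ solves the Euler equations with the force
$$
R^n=(u^n-\bar Ax)\cdot\na v+(\na u^n-\bar A)v .
$$
Since $|\na^kv|\le C_k(1+|x|)^{-2-k}$, we have $R^n\to0$ in
$L^4\cap W^{2,\infty}$, uniformly in time. Apply \eqref{interp} and Lemma
\ref{stab}.
\end{proof}

\begin{prop}\label{strain}
Let $T\ge4$. For all large $\gamma$ there is $\om_0\in C_c^\infty$, odd in each
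variable, with the following properties. First, $\|\om_0\|_{\B}\le C\gamma$
with $C$ independent of $T$. Second, the solution of \eqref{aff} with
$\bar A=\diag(-\gamma,\gamma)$ satisfies, for $0\le t\le T$,
$$
\bar A+\na v(0,t)=\diag(\Omega(t),-\Omega(t)),\qquad
\gamma\Big(1+\frac t\pi\Big)\le\Omega(t)\le C_T\gamma .
$$
\end{prop}

\begin{proof}
We take $\gamma$ large depending on $T$, and then $L$ large depending on both.
Constants $C_T$ depend only on $T$. Let $\epsilon=e^{-8\gamma}$. Choose
$\om_0$, odd in each variable and supported in $\epsilon/2\le|x_2|\le2$, with
$|\na\om_0|\le C\epsilon^{-2}$, with $0\le\om_0\le1$ in the first quadrant, and
with
$$
\om_0=1\quad\text{on }[\epsilon^2,L]\times[\epsilon,1].
$$
Then $\|\Delta_j\om_0\|_{L^\infty}\le C\min\{2^j,1,2^{-j}\epsilon^{-2}\}$, so
$\|\om_0\|_{\B}\le C\gamma$ for every $L$. The symmetries persist, and each
quadrant is invariant. Put
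$$
Q(r)=\frac4\pi\int_{y_1,y_2>0,\ |y|>r}\frac{y_1y_2}{|y|^4}\,\om(y,t)\,dy .
$$
Expanding the Biot--Savart kernel to first order in the region $|y|>2|x|$, as
in \cite{KS}, we get
\begin{equation}\label{key}
|v(x)-Q(|x|)(x_1,-x_2)|\le C|x|,\qquad\na v(0)=\diag(Q(0),-Q(0)).
\end{equation}
Thus $\Omega=Q(0)-\gamma$. We follow particles in the upper half-plane, using
the coordinates $X=(e^{\gamma t}x_1,e^{-\gamma t}x_2)$.

\vskip .1in
{\bf Step 1. Rough bounds}. We have $\dot X_2/X_2=v_2/x_2$, where
\begin{equation}\label{v2}
v_2(x)=\frac2\pi\int_{y_2>0}
\frac{(x_1-y_1)\,x_2y_2}{|x-y|^2|x-\bar y|^2}\,\om(y)\,dy,\qquad
\bar y=(y_1,-y_2).
\end{equation}
The integral in $y_1$ of the absolute value of the kernel is
$\frac1\pi\log\frac{x_2+y_2}{|x_2-y_2|}$. So a vorticity bounded by $1$ in a
strip $r_1<y_2<r_2$ contributes to $|v_2|$ at most
\begin{equation}\label{stripb}
Cx_2\Big(1+\log_+\frac{r_2}{\max\{r_1,x_2\}}\Big).
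\end{equation}
It follows that the particles starting in $x_2\le2$, which carry all the
vorticity, satisfy $X_2\le2e^{Ct}$. Hence
$|\dot X_2|/X_2\le C(1+\log_+(C_T/X_2))$ for every particle. Consequently, for
$r\ge0$, a particle with $X_2(0)\ge e^{-r}$ keeps $X_2\ge e^{-C_T(1+r)}$. In
particular $\om$ is supported in $e^{-C_T\gamma}\le X_2\le C_T$. This gives
$Q(0)\le C_T\gamma$, which is the upper bound for $\Omega$.

Fix $C_*=C_*(T)$ such that the particles starting in $x_2\le2$ keep $X_2<C_*$,
and those starting in $x_2\ge1$ keep $X_2\ge1/C_*$. The Biot--Savart law gives
$|v_1|\le C_*e^{\gamma t}$, so $|\dot X_1|\le C_*e^{2\gamma T}$. Particles
starting in $|x_1|\ge L$ therefore keep $|X_1|\ge L/2$.

\vskip .1in
{\bf Step 2. The bottom layer stays thin}. Call a particle \emph{low} if it
starts in $0\le x_2\le\epsilon$. We claim that, for some $M=M(T)$, the low
particles stay in
$$
\mathcal W_t=\big\{0\le X_2<2\epsilon e^{Mt}(1+|X_1|/\sqrt L)\big\}.
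$$
Suppose that one of them first reaches the upper boundary of $\mathcal W_t$ at
a point $x$. In \eqref{v2} write
$\om=\sgn(y_1)\mathbf 1_{\{X_2<C_*\}}+\om'$. The first term gives a nonpositive
contribution, because the kernel is odd in $y_1-x_1$ and negative for $y_1>x_1$.
We have $|\om'|\le1$. By Step 1, $\om'$ is supported in $\{X_2\le C_*\}$ and,
for large $L$, in the union of three sets.
\begin{itemize}
\item The strip $1/C_*\le X_2\le C_*$. By \eqref{stripb} it contributes at most
$C_Tx_2$.
\item The image of $[-\epsilon^2,\epsilon^2]\times[0,1]$. Its area is
$2\epsilon^2$, so it contributes at most $C\epsilon\le Cx_2$.
\item The closure of $\mathcal W_t$. It lies in
$\{y_2\le x_2+\sigma|y_1-x_1|\}$, where $\sigma\to0$ as $L\to\infty$. The part
$y_2\le2x_2$ contributes at most $Cx_2$. On the rest
$|y_1-x_1|\ge y_2/(2\sigma)$, and the contribution is at most
$C\sigma^2x_2\log(C_*/\epsilon)\le x_2$.
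\end{itemize}
Thus $\dot X_2/X_2\le C_T$, with $C_T$ independent of $M$. For large $L$, the
logarithmic derivative of $e^{Mt}(1+|X_1|/\sqrt L)$ along the trajectory is at
least $M-1$. The choice $M=C_T+2$ gives a contradiction.

\vskip .1in
{\bf Step 3. The bottom layer is pushed away from the origin}. Let
$\rho(t)=e^{\gamma(t-7)}$. We claim that the low particles starting in
$x_1\ge2\rho(0)$ keep $x_1>\rho(t)$. Up to a first time of failure, Step 2
shows that they satisfy $x_2\le(C_Te^{-\gamma}+\sigma)x_1<x_1$. Hence, in the
sector
$$
\{0<y_1<y_2,\ |y|<e^{\gamma t}/C_*\},
$$
we have $\om=1$ outside a set of area at most
$\epsilon^2+2\epsilon\rho(0)\le\rho(0)^2$. Since $\om\ge0$ in the first
quadrant,
\begin{equation}\label{Qlow}
Q(r)\ge\frac1\pi\log\frac{e^{\gamma t}}r-C_T\qquad\text{for }r\ge\rho(0).
\end{equation}
If one of these particles reaches $x_1=\rho(t)$, then \eqref{key} and
\eqref{Qlow} give
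$$
\frac{\dot x_1}{x_1}\ge-\gamma+\frac{7\gamma}\pi-C_T>\gamma
=\frac{\dot\rho}\rho,
$$
which is impossible at a first contact. So \eqref{Qlow} holds on $[0,T]$.
Finally,
$\Omega\ge Q(\rho(0))-\gamma\ge\gamma(t+7)/\pi-\gamma-C_T\ge\gamma(1+t/\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $T\ge4$, let $\gamma$ be large, and take $\lambda=\gamma T/13$. We shall
find a datum with $\|\na U_0\|_{\B}\le C\gamma$ and $T^*\le T$, where $C$ is
absolute. For this datum $\|\na u_0\|_{\B}/\lambda$ and
$\|\na\theta_0\|_{\B}/\lambda^2$ are $O(1/T)$. Since $T$ is arbitrary, the
theorem then follows from \eqref{scale}.

\vskip .1in
{\bf Step 1. A slowly rotating strain}. Let $\phi(t)$ be affine, with slope
$\beta\in[0,1]$. Put $m=(-\sin\phi,\cos\phi)$ and $Z=I-2m\otimes m$. We claim
that
$$
\bar A=\beta J+\Omega Z
$$
is Euler attainable at cost $C\gamma$, where $\Omega$ is given by Proposition
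\ref{strain}.

Let $\psi=\gamma\chi(x/n)\sin x_1\sin x_2$ and $v=\na^\perp\psi$. Then
$$
v\cdot\na v=\na\big(|v|^2/2+\psi^2\big)-(\Delta\psi+2\psi)\na\psi .
$$
As $n\to\infty$, the last term is $O(n^{-1/2})$ in $L^4$ and $O(n^{-1})$ in
$W^{2,\infty}$. Also $\|\na v\|_{\B}\le C\gamma$ by \eqref{interp}. By Lemma
\ref{stab}, the jets of the Euler solutions with data $v$ converge to
$\diag(-\gamma,\gamma)$.

The steady vortex $\beta\chi(x)x^\perp$ has the jet $\beta J$. Rotating a
solution of \eqref{aff} through the angle $\phi(t)$ conjugates its background
matrix by that rotation and adds $\beta J$ to it. Lemma \ref{insert}, applied
to the rotations of the Euler solutions just found, therefore shows that
$\beta J-\gamma Z$ is Euler attainable at cost $C\gamma$. A second application,
to the rotation of the solution in Proposition \ref{strain}, proves the claim.

\vskip .1in
{\bf Step 2. The first temperature layer}. Set $t_0=T-1$, $\ell=\gamma^{-3}$
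and $s=\gamma^{-12}$, so that $g=K\gamma^{30}$ and $S=\gamma^3$. Take
$\phi=s/2+\beta(t-t_0)$, and put
$$
\Gamma(t)=g\exp\int_{t_0}^t(\Omega-\lambda)\,dt' .
$$
The lower bound for $\Omega$ and the inequality $4\pi<13$ give
\begin{equation}\label{Gam}
\Gamma(t')\le e^{-\gamma(t-t')}\Gamma(t)\qquad
\text{for }0\le t'\le t,\quad t\ge T/2 .
\end{equation}
Hence $\Gamma(0)\le1$, and there is $T_1\in(T/2,t_0)$ such that
$\Gamma\le\gamma^2$ on $[0,T_1]$ and $\Gamma\ge\gamma^2$ on $[T_1,T]$. To the
jet $(\bar A,0)$ add the wave
$$
\eta=m\exp\int_{t_0}^t\Omega\,dt',\qquad a=-ge^{-\lambda(t-t_0)},\qquad
b=\int_0^t\Gamma\sin\phi\,dt' .
$$
For $\beta=0$ we have $b(t_0)>0$. For $\beta=s\gamma^2$, the positive part of
the integral is at most $gs\gamma^{-2}/4$. The interval
$2\le\gamma^2(t_0-t)\le3$, on which $\Gamma\ge g/2$, contributes at most
$-gs\gamma^{-2}/2$. So $b(t_0)<0$ in that case, and we can fix
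$\beta\in(0,s\gamma^2)$ with $b(t_0)=0$.

The new jet is $A=\bar A+b\,m^\perp\otimes m$, $G=-\Gamma m$. Waves with given
initial values depend continuously on the jet. By Lemma \ref{add}, this jet is
therefore attainable at cost $C\gamma+C\Gamma(0)\le C\gamma$.

\vskip .1in
{\bf Step 3. Admissibility}. Take $B=b$, so that $E=\bar A$. On the window we
have $s/2\le\phi<s$, $E_{21}=\beta+\Omega\sin2\phi>0$, and $\Gamma=(1+o(1))g$
as $\gamma\to\infty$. Thus (W1), (W2) and \eqref{crit} hold.

Let $D=\Omega Z-I$. Since $JZ+ZJ=0$ and $Z^2=I$,
$$
H+\dot D+D^2=(1+\beta^2)I-2\Omega Z+h\,m\otimes m,\qquad
h=-\Gamma\cos\phi+2\beta b .
$$
For $t\ge T_1$, \eqref{Gam} gives $|b|\le sT\gamma\Gamma$, and hence
$h\le-\gamma^2/2$. The eigenvalues of the matrix above are $1+\beta^2-2\Omega$
and $1+\beta^2+2\Omega+h$. Both are less than $-1$. On $[0,T_1]$ we have
$|b|\le sT^2\gamma^4<1$, so $\frac12(A+A^T)>D$ at $T_1$. This proves (H1).
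Condition (H2) holds because $g$ and $|A|$ are bounded by powers of $\gamma$,
and $|D|\le C_T\gamma$. The left side of (H3) is at most $C_T\gamma^2<S$.

By openness, some odd smooth solution with $\|\na U_0\|_{\B}\le C\gamma$ has an
admissible jet. Corollary \ref{blow} now provides the required datum.
\end{proof}

\appendix
\section{Functional spaces}\label{Besov}

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley operators
associated with a radial partition of unity (see \cite{BCD}). The space $\B$
consists of the functions $f=\sum_j\Delta_jf$ with
$$
\|f\|_{\B}=\sum_j\|\Delta_jf\|_{L^\infty}<\infty .
$$
Its elements are bounded and continuous, and the Riesz transforms are bounded
on it. In particular $\|\na u\|_{\B}$ and $\|\om\|_{\B}$ are comparable.
Bernstein's inequalities give
$\|\na\Delta_jf\|_{L^\infty}\asymp2^j\|\Delta_jf\|_{L^\infty}$ and
$\|\Delta_jf\|_{L^\infty}\le C2^{j/2}\|f\|_{L^4}$. Splitting into low and high
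frequencies, we also get
\begin{equation}\label{interp}
\|\na f\|_{\B}\le C\|f\|_{L^\infty}^{1/2}\|\na^2f\|_{L^\infty}^{1/2}.
\end{equation}

\begin{lemma}
Let $M_j$ be $\Delta_j$, $\Delta_j\mathbb P$ or $\Delta_j\mathbb Q$. For
Lipschitz $u,f\in L^2$,
\begin{equation}\label{comm}
2^j\|[M_j,u\cdot\na]f\|_{L^\infty}\le C\sum_k2^{k-|j-k|}
\big(\|\na u\|_{L^\infty}\|\Delta_kf\|_{L^\infty}
+\|\na f\|_{L^\infty}\|\Delta_ku\|_{L^\infty}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u^\flat+u^\sharp$, with $u^\sharp=\sum_{k\ge j-5}\Delta_ku$. Each of
the two terms of $[M_j,u^\sharp\cdot\na]f$ is bounded by
$C\|u^\sharp\|_{L^\infty}\|\na f\|_{L^\infty}$. Only the blocks $\Delta_kf$
with $|k-j|\le5$ contribute to $[M_j,u^\flat\cdot\na]f$. The kernel of $M_j$
has first absolute moment $C2^{-j}$, so each block contributes at most
$C2^{-j}\|\na u\|_{L^\infty}\|\na\Delta_kf\|_{L^\infty}$.
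\end{proof}

The last estimate is due to Vishik \cite{V}. See \cite{HK} for another proof,
and \cite{DP} for the version in homogeneous spaces.

\begin{prop}
Let $u$ be divergence-free with $\na u\in L^1(0,T;L^\infty)$, and let
$\p_tf+u\cdot\na f=F$. Then, with an absolute constant $C$,
\begin{equation}\label{vishik}
\|f(t)\|_{\B}\le C\Big(1+\int_0^t\|\na u\|_{L^\infty}\,dt'\Big)
\Big(\|f(0)\|_{\B}+\int_0^t\|F\|_{\B}\,dt'\Big).
\end{equation}
\end{prop}

\end{document}
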